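\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbf{Z}}
\newcommand\C{\mathbf{C}}
\renewcommand\P{\mathbf{P}}
\newcommand\e{\mathbf{e}}
\newcommand\Q{\mathcal{Q}}
\newcommand\F{\mathcal{F}}
\newcommand\I{\mathcal{I}}
\newcommand\tp{{}^{t}\!}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sl}{sl}
\DeclareMathOperator{\dv}{div}

\title{Abelian varieties and quadrics of rank three}
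\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Mumford and Kempf, the ideal of a complex abelian variety embedded by the $n$th power of an ample line bundle is generated by quadrics as soon as $n\ge4$. We show that for every such $n$, and in every dimension, it is generated by quadrics of rank three. Neither the rank nor the bound on $n$ can be lowered. We also obtain results for $n=2$ and $3$, and for Kummer varieties. The quadrics are given explicitly by theta functions.
\end{abstract}

\maketitle

\section{Introduction}

A projective variety $X\subset\P^{N}$ is said to have property $QR(r)$ if its homogeneous ideal is generated by quadratic forms of rank at most $r$. If $X$ is irreducible and spans $\P^{N}$, it lies on no quadric of rank $1$ or $2$, so that $QR(3)$ is the strongest of these properties. We consider the case where $X$ is a complex abelian variety of dimension $g\ge1$, embedded by the complete linear system $|L^{n}|$ for an ample line bundle $L$.

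The quadratic equations of $X$ have long been studied by means of theta functions. For $g=1$ we refer to V\'elu \cite{Velu} and to Kaneko and Kuwata \cite{KK}. In any dimension, Mumford \cite{Mumford66}, \cite{Mumford70} showed that $X$ is an intersection of quadrics if $n\ge4$, and Kempf \cite{Kempf89} showed that these quadrics generate the ideal. The classical results on the rank of quadratic equations concern rank four; examples are Mumford's theorem on Veronese re-embeddings \cite{Mumford70} and Green's theorem on canonical curves \cite{Green}.

Rank three was taken up by Han, Lee, Moon and Park \cite{HLMP}. They proved that if a projectively normal variety has its ideal generated in degree at most $m$, then its $d$th Veronese image has $QR(3)$ for $d\ge m$. Applied to $L^{3},L^{4},\dots$, this gives $QR(3)$ for $L^{n}$ when $n\ge8$ is composite. It gives nothing for $n=4$, for $n=6$, or for prime $n$, since $L$ and $L^{2}$ need not be very ample. They conjectured that every sufficiently ample line bundle on a projective scheme has $QR(3)$, and this was proved by Agostini and Park \cite{AP}. Elliptic normal curves of degree at least $4$ were treated by Park \cite{Park}. There remains the problem of finding how large $n$ has to be on an abelian variety. As far as we know, even a bound independent of $g$ was not available.

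In this paper we show that Mumford's bound is already enough: \emph{$L^{n}$ has $QR(3)$ for every $n\ge4$} (Theorem~\ref{thm:main}). This is best possible in every dimension, because a very general principally polarized abelian variety embedded by $|L^{3}|$ lies on no quadric of rank at most four (Proposition~\ref{prop:level3}).

Lower powers can be treated under the condition
\begin{equation}\tag{N}
H^{0}(L^{2})\otimes H^{0}(L^{2})\longrightarrow H^{0}(L^{4})\quad\text{is surjective,}
\end{equation}
which holds, for instance, if $|L|$ has no base point. If (N) holds, then $L^{3}$ has $QR(3)$, and the quadrics containing the image of $X$ under $|L^{2}|$ are spanned by those of rank three. In particular, the square of an ample line bundle has $QR(3)$ whenever it is normally generated and its ideal is generated by quadrics at all. If we assume only that $|L|$ has no fixed component, then $L^{3}$ has $QR(4)$, and we give examples where it does not have $QR(3)$. We do not classify all such examples, nor do we consider positive characteristic. For Kummer varieties we prove the analogue of the main theorem (Theorem~\ref{thm:kummer}).

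The proof depends on the parity of $n$. If $n$ is even, $L^{n}$ has $4^{g}$ square roots, and each pencil of sections of a square root gives a quadric of rank three. One square root does not suffice in general, but Riemann's quartic identity shows that all of them together do (\S\ref{subsec:even}). If $n$ is odd, we use the Heisenberg group to replace a space of quadrics by a space of theta functions of level $2n$, which we call its slices (\S\ref{subsec:slices}). The problem then becomes one about products of odd and even theta functions, and this is solved in \S\ref{subsec:products}. In \S\S\ref{sec:level3}--\ref{sec:level4} we look more closely at the levels $3$ and~$4$.

\section{Preliminaries}

\subsection{Quadrics as functions of two variables}

Let $V$ be a finite dimensional space of entire functions on $\C^{g}$. We regard the elements of $V\otimes V$ as functions $F(x,y)$, and we identify $\Sym^{2}V$ and $\bigwedge^{2}V$ with the spaces of symmetric and alternating functions. The quadratic relations among the elements of $V$ are then the symmetric $F$ with $F(x,x)=0$, and the rank of such a relation is the rank of the tensor $F$. For two spaces $V$ and $V'$ of functions, or of sections, $VV'$ denotes the span of all products.

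For two functions $s$ and $t$, put
\[
[s,t](x,y)=s(x)t(y)-t(x)s(y).
\]
The product
\begin{equation}\label{eq:rank4}
[s,t][s',t']=ss'\otimes tt'+tt'\otimes ss'-st'\otimes ts'-ts'\otimes st'
\end{equation}
is a quadratic relation of rank at most $4$, and $[s,t]^{2}$ is one of rank at most~$3$. The next lemma is the case of the second Veronese embedding in \cite{HLMP}. For the treatment of quadrics as products of alternating sections, compare \cite{AP}.

\begin{lemma}\label{lem:polarization}
Let $W$ be a vector space of functions, and let $s_{1},\dots,s_{4}\in W$. Then $[s_{1},s_{2}][s_{3},s_{4}]$ is a linear combination of squares $[s,t]^{2}$ with $s,t\in W$.
\end{lemma}

\begin{proof}
Write $[ij]=[s_{i},s_{j}]$. Polarizing $[s,t]^{2}$ in $s$ and in $t$, we see that the span of the squares contains
\[
[12][34]+[14][32]\quad\text{and}\quad[12][43]+[13][42].
\]
Their difference is $3[12][34]$, because $[13][24]-[14][23]=[12][34]$.
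\end{proof}

\subsection{Known results}

Let $X$ be a complex abelian variety and $L$ an ample line bundle on $X$. Besides the standard facts in \cite{BL}, we use the following two theorems.

\begin{theorem}\label{thm:quadrics}
\begin{enumerate}
\item {\upshape(Kempf \cite{Kempf89})} If $n\ge4$, the ideal of $X$ embedded by $|L^{n}|$ is generated by quadrics.
\item {\upshape(Pareschi--Popa \cite{PP2})} The same holds for $n=3$ if $|L|$ has no fixed component.
\item {\upshape(Kempf \cite{Kempf92}; see also Tirabassi \cite{Tirabassi})} If $L$ is symmetric and $m\ge3$, the ideal of the Kummer variety $X/\{\pm1\}$ embedded by the even sections of $L^{2m}$ is generated by quadrics.
\end{enumerate}
\end{theorem}

\begin{theorem}[Pareschi--Popa {\cite[Th.~2.5]{PP1}}]\label{thm:PP}
Let $\F$ be a coherent sheaf on $X$ such that, for each $i\ge1$, the set of $P\in\Pic^{0}(X)$ with $H^{i}(\F\otimes P)\ne0$ is empty or has codimension greater than $i$. Let $H$ be an ample line bundle, and let $U\subset\Pic^{0}(X)$ be a nonempty Zariski open set. Then
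\[
H^{0}(\F\otimes H)=\sum_{P\in U}H^{0}(\F\otimes P)\,H^{0}(H\otimes P^{-1}).
\]
\end{theorem}

\section{Theta functions}

\subsection{Basic properties}

Write $X=\C^{g}/\Pi$ with $\Pi=\tau\Z^{g}+D\Z^{g}$, where $\tau$ is in the Siegel upper half space and $D=\operatorname{diag}(d_{1},\dots,d_{g})$ is the type of $L$. Put $\e(x)=e^{2\pi ix}$, and for $\lambda=\tau k+Dk'\in\Pi$ put
\[
e_{\lambda}(z)=\e\bigl(-\tfrac12\,\tp k\tau k-\tp kz\bigr).
\]
A translation of $X$ does not change our problem. So we may assume that $L$ is the symmetric line bundle defined by the factor of automorphy $e_{\lambda}$.

\begin{definition}
For $n\ge1$ and $w\in\C^{g}$, let $V_{n}(w)$ be the space of entire functions $f$ such that
\[
f(z+\lambda)=e_{\lambda}(z)^{n}\,\e(-\tp kw)\,f(z)\quad\text{for all }\lambda=\tau k+Dk'\in\Pi.
\]
Put $V_{n}=V_{n}(0)$. Let $V_{n}^{+}$ and $V_{n}^{-}$ be the subspaces of even and odd functions in $V_{n}$, and define
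\[
J_{n}=\{f\in V_{n}^{+}\mid f\text{ vanishes on }\tfrac12\Pi\}.
\]
Let $\Q_{n}\subset\Sym^{2}V_{n}$ be the space of quadratic relations, and let $\Q_{n}^{(r)}$ be the span of its elements of rank at most $r$.
\end{definition}

Thus $V_{n}(w)=H^{0}(L^{n}\otimes P_{w})$, where $P_{w}=t_{w}^{*}L\otimes L^{-1}$, and $w\mapsto P_{w}$ induces an isogeny $X\to\Pic^{0}(X)$. The map $f(z)\mapsto f(z+a)$ is an isomorphism from $V_{n}$ onto $V_{n}(na)$, and $V_{n}(w)V_{n'}(w')\subset V_{n+n'}(w+w')$.

\begin{remark}\label{rmk:power}
Replacing $(\tau,D,z)$ by $(m\tau,mD,mz)$ amounts to replacing $L$ by $L^{m}$. Hence whatever we prove about $L$ and $V_{n}$, $J_{n}$, $\Q_{n}$ also applies to $L^{m}$ and $V_{mn}$, $J_{mn}$, $\Q_{mn}$.
\end{remark}

\begin{lemma}\label{lem:odd}
Every element of $V_{2n}^{-}$ vanishes on $\frac12\Pi$.
\end{lemma}

\begin{proof}
We have $e_{\lambda}(-\lambda/2)=\e(\frac12\,\tp kDk')=\pm1$. Therefore $f(\lambda/2)=f(-\lambda/2)$ for all $f\in V_{2n}$.
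\end{proof}

Put $\Lambda=D^{-1}\Z^{g}$. The functions
\[
\theta^{(n)}_{a}(z)=\sum_{l\in a+n\Z^{g}}\e\bigl(\tfrac1{2n}\,\tp l\tau l+\tp lz\bigr),\qquad a\in\Lambda/n\Z^{g},
\]
form a basis of $V_{n}$, and $\theta^{(n)}_{a}(-z)=\theta^{(n)}_{-a}(z)$. The Heisenberg group acts on $V_{n}$ through the operators
\begin{alignat*}{2}
S_{b}f(z)&=\e\bigl(\tfrac1{2n}\,\tp b\tau b+\tp bz\bigr)f\bigl(z+\tfrac1n\tau b\bigr),\qquad&&b\in\Lambda,\\
T_{c}f(z)&=f(z+c),&&c\in\tfrac1n\Z^{g}.
\end{alignat*}
They satisfy $S_{b}\theta^{(n)}_{a}=\theta^{(n)}_{a+b}$ and $T_{c}\theta^{(n)}_{a}=\e(\tp ac)\theta^{(n)}_{a}$.

We call a subspace of $V_{n}\otimes V_{n}$ \emph{stable} if it is preserved by all $S_{b}\otimes S_{b}$ and $T_{c}\otimes T_{c}$. These operators preserve symmetry, rank, and vanishing on the diagonal. Hence $\Q_{n}$ and $\Q_{n}^{(r)}$ are stable.

\subsection{Slices}\label{subsec:slices}

\begin{definition}
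For a function $F(x,y)$ and a point $u\in\C^{g}$, the \emph{slice} of $F$ at $u$ is the function
\[
F_{u}(v)=F(u+v,u-v).
\]
For a subspace $R\subset V_{n}\otimes V_{n}$, we denote by $\Sl(R)$ the span of all $F_{u}$ with $F\in R$ and $u\in\C^{g}$.
\end{definition}

The next proposition rests on the addition formula, as in Mumford \cite{Mumford66}. For $g=1$, the decomposition by the sum of the indices that appears in its proof is the one used in \cite{Velu} and \cite[\S6]{KK}.

\begin{proposition}\label{prop:slices}
\begin{enumerate}
\item We have $\Sl(\Sym^{2}V_{n})=V_{2n}^{+}$ and $\Sl(\bigwedge^{2}V_{n})=V_{2n}^{-}$.
\item We have $\Sl(\Q_{n})\subset J_{2n}$.
\item A stable subspace $R\subset V_{n}\otimes V_{n}$ is determined by $\Sl(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiply the series for $\theta^{(n)}_{a}(u+v)$ and $\theta^{(n)}_{b}(u-v)$, and replace the summation variables $l,l'$ by $l+l'$ and $l-l'$. This gives
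\begin{equation}\label{eq:addition}
\theta^{(n)}_{a}(u+v)\,\theta^{(n)}_{b}(u-v)=\sum_{p}\theta^{(2n)}_{p}(u)\,\theta^{(2n)}_{2a-p}(v),
\end{equation}
where $p$ runs through the elements of $\Lambda/2n\Z^{g}$ whose image $\bar p$ in $\Lambda/n\Z^{g}$ is $a+b$. So there are linear maps $\sigma_{p}:V_{n}\otimes V_{n}\to V_{2n}$ such that
\[
F_{u}=\sum_{p\in\Lambda/2n\Z^{g}}\theta^{(2n)}_{p}(u)\,\sigma_{p}(F).
\]
As the $\theta^{(2n)}_{p}$ are linearly independent, we have $\Sl(R)=\sum_{p}\sigma_{p}(R)$ for any subspace $R$.

For $j\in\Lambda/n\Z^{g}$, let $U_{j}$ be the span of the $\theta^{(n)}_{a}\otimes\theta^{(n)}_{b}$ with $a+b=j$. Let $E_{p}$ be the span of the $\theta^{(2n)}_{q}$ with $q\equiv p\bmod2\Lambda$, so that $V_{2n}=\bigoplus_{p\in\Lambda/2\Lambda}E_{p}$. The map $a\mapsto2a$ from $\Lambda/n\Z^{g}$ to $\Lambda/2n\Z^{g}$ is injective. Hence \eqref{eq:addition} shows that $\sigma_{p}$ maps $U_{\bar p}$ isomorphically onto $E_{p}$ and kills the other $U_{j}$.

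(1) It follows that $\Sl(V_{n}\otimes V_{n})=V_{2n}$. The slices of a symmetric function are even and those of an alternating function are odd, whence the assertion.

(2) If $v\in\frac12\Pi$, then $u+v$ and $u-v$ give the same point of $X$. So $F_{u}(v)=0$ for $F\in\Q_{n}$.

(3) The $U_{j}$ are the simultaneous eigenspaces of the operators $T_{c}\otimes T_{c}$. Thus $R=\bigoplus_{j}(R\cap U_{j})$, and $\sigma_{p}(R)=\sigma_{p}(R\cap U_{\bar p})$. By \eqref{eq:addition} we have $\sigma_{p+2b}\circ(S_{b}\otimes S_{b})=\sigma_{p}$, so $\sigma_{p}(R)$ depends only on $p\bmod2\Lambda$. Therefore
\[
\Sl(R)\cap E_{p}=\sigma_{p}(R\cap U_{\bar p}).
\]
Since $\sigma_{p}$ is injective on $U_{\bar p}$, this determines $R\cap U_{\bar p}$ for every $p$.
\end{proof}

\begin{corollary}\label{cor:criterion}
If $\Sl(\Q_{n}^{(r)})\supset J_{2n}$, then $\Q_{n}^{(r)}=\Q_{n}$ and $\Sl(\Q_{n})=J_{2n}$.
\end{corollary}

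\begin{proof}
By Proposition~\ref{prop:slices}\,(2), both $\Sl(\Q_{n}^{(r)})$ and $\Sl(\Q_{n})$ equal $J_{2n}$. Now apply Proposition~\ref{prop:slices}\,(3).
\end{proof}

\subsection{The square roots of $L^{2}$}

For $\chi\in\Hom(\Pi,\{\pm1\})$, let $W_{\chi}$ be the space of entire functions satisfying
\[
f(z+\lambda)=\chi(\lambda)e_{\lambda}(z)f(z)\quad\text{for all }\lambda\in\Pi.
\]
It is the space of sections of a translate of $L$, and so has dimension $\det D$. It is preserved by $z\mapsto-z$, and we write $W_{\chi}=W_{\chi}^{+}\oplus W_{\chi}^{-}$. The sum of the $4^{g}$ spaces $W_{\chi}$ is direct, and $W_{\chi}W_{\chi}\subset V_{2}$.

Let $Z\subset X$ be the union of the base loci of the $W_{\chi}$. It is a finite union of translates of the base locus of $|L|$. We use the same letter for its inverse image in $\C^{g}$.

\begin{lemma}\label{lem:decomp}
\begin{enumerate}
\item Every $f\in V_{4}(2w)$ can be written uniquely as
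\[
f(z)=\sum_{\chi}f_{\chi}(2z+w),\qquad f_{\chi}\in W_{\chi},
\]
and every such sum is in $V_{4}(2w)$. It vanishes on $\frac12\Pi$ if and only if $f_{\chi}(w)=0$ for all $\chi$. If $w\notin Z$, the restriction map from $V_{4}(2w)$ to the $4^{g}$ points of $X[2]$ is surjective.
\item Every $F\in V_{2}\otimes V_{2}$ can be written uniquely as
\[
F(x,y)=\sum_{\chi}F_{\chi}(x+y,x-y),\qquad F_{\chi}\in W_{\chi}\otimes W_{\chi},
\]
and every such sum is in $V_{2}\otimes V_{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sums lie in the stated spaces because of the identities
\begin{gather*}
e_{2\lambda}(2z+w)=e_{\lambda}(z)^{4}\,\e(-2\,\tp kw),\\
e_{\lambda}(x+y)e_{\l}\end{gather*}
\end{proof}
\end{document}

The listing above broke off at a typing error. The complete paper follows and replaces it.

\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
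\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbf{Z}}
\newcommand\C{\mathbf{C}}
\renewcommand\P{\mathbf{P}}
\newcommand\e{\mathbf{e}}
\newcommand\Q{\mathcal{Q}}
\newcommand\F{\mathcal{F}}
\newcommand\I{\mathcal{I}}
\newcommand\tp{{}^{t}\!}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sl}{sl}
\DeclareMathOperator{\dv}{div}

\title{Abelian varieties and quadrics of rank three}

\begin{document}

\begin{abstract}
By theorems of Mumford and Kempf, the ideal of a complex abelian variety embedded by the $n$th power of an ample line bundle is generated by quadrics as soon as $n\ge4$. We show that for every such $n$, and in every dimension, it is generated by quadrics of rank three. Neither the rank nor the bound on $n$ can be lowered. We also obtain results for $n=2$ and $3$, and for Kummer varieties. The quadrics are given explicitly by theta functions.
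\end{abstract}

\maketitle

\section{Introduction}

A projective variety $X\subset\P^{N}$ is said to have property $QR(r)$ if its homogeneous ideal is generated by quadratic forms of rank at most $r$. If $X$ is irreducible and spans $\P^{N}$, it lies on no quadric of rank $1$ or $2$, so that $QR(3)$ is the strongest of these properties. We consider the case where $X$ is a complex abelian variety of dimension $g\ge1$, embedded by the complete linear system $|L^{n}|$ for an ample line bundle $L$.

The quadratic equations of $X$ have long been studied by means of theta functions. For $g=1$ we refer to V\'elu \cite{Velu} and to Kaneko and Kuwata \cite{KK}. In any dimension, Mumford \cite{Mumford66}, \cite{Mumford70} showed that $X$ is an intersection of quadrics if $n\ge4$, and Kempf \cite{Kempf89} showed that these quadrics generate the ideal. The classical results on the rank of quadratic equations concern rank four; examples are Mumford's theorem on Veronese re-embeddings \cite{Mumford70} and Green's theorem on canonical curves \cite{Green}.

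Rank three was taken up by Han, Lee, Moon and Park \cite{HLMP}. They proved that if a projectively normal variety has its ideal generated in degree at most $m$, then its $d$th Veronese image has $QR(3)$ for $d\ge m$. Applied to $L^{3},L^{4},\dots$, this gives $QR(3)$ for $L^{n}$ when $n\ge8$ is composite. It does not cover $n=4$, $n=6$, or prime $n$, since $L$ and $L^{2}$ need not be very ample. They conjectured that every sufficiently ample line bundle on a projective scheme has $QR(3)$, and this was proved by Agostini and Park \cite{AP}. Elliptic normal curves of degree at least $4$ were treated by Park \cite{Park}. There remains the problem of finding how large $n$ has to be on an abelian variety. As far as we know, even a bound independent of $g$ was not available.

In this paper we show that Mumford's bound is already enough: \emph{$L^{n}$ has $QR(3)$ for every $n\ge4$} (Theorem~\ref{thm:main}). This is best possible in every dimension, because a very general principally polarized abelian variety embedded by $|L^{3}|$ lies on no quadric of rank at most four (Proposition~\ref{prop:level3}).

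Lower powers can be treated under the condition
\begin{equation}\tag{N}
H^{0}(L^{2})\otimes H^{0}(L^{2})\longrightarrow H^{0}(L^{4})\quad\text{is surjective,}
\end{equation}
which holds, for instance, if $|L|$ has no base point. If (N) holds, then $L^{3}$ has $QR(3)$, and the quadrics containing the image of $X$ under $|L^{2}|$ are spanned by those of rank three. In particular, the square of an ample line bundle has $QR(3)$ whenever it is normally generated and its ideal is generated by quadrics at all. If we assume only that $|L|$ has no fixed component, then $L^{3}$ has $QR(4)$, and we give examples where it does not have $QR(3)$. We do not classify all such examples, nor do we consider positive characteristic. For Kummer varieties we prove the analogue of the main theorem (Theorem~\ref{thm:kummer}).

The proof depends on the parity of $n$. If $n$ is even, $L^{n}$ has $4^{g}$ square roots, and each pencil of sections of a square root gives a quadric of rank three. One square root does not suffice in general, but Riemann's quartic identity shows that all of them together do (\S\ref{subsec:even}). If $n$ is odd, we use the Heisenberg group to replace a space of quadrics by a space of theta functions of level $2n$, which we call its slices (\S\ref{subsec:slices}). The problem then becomes one about products of odd and even theta functions, and this is solved in \S\ref{subsec:products}. In \S\S\ref{sec:level3}--\ref{sec:level4} we look more closely at the levels $3$ and~$4$.

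\section{Preliminaries}

\subsection{Quadrics as functions of two variables}

Let $V$ be a finite dimensional space of entire functions on $\C^{g}$. We regard the elements of $V\otimes V$ as functions $F(x,y)$, and we identify $\Sym^{2}V$ and $\bigwedge^{2}V$ with the spaces of symmetric and alternating functions. The quadratic relations among the elements of $V$ are then the symmetric $F$ with $F(x,x)=0$, and the rank of such a relation is the rank of the tensor $F$. For two spaces $V$ and $V'$ of functions, or of sections, $VV'$ denotes the span of all products.

For two functions $s$ and $t$, put
\[
[s,t](x,y)=s(x)t(y)-t(x)s(y).
\]
The product
\begin{equation}\label{eq:rank4}
[s,t][s',t']=ss'\otimes tt'+tt'\otimes ss'-st'\otimes ts'-ts'\otimes st'
\end{equation}
is a quadratic relation of rank at most $4$, and $[s,t]^{2}$ is one of rank at most~$3$. The next lemma is the case of the second Veronese embedding in \cite{HLMP}. For the treatment of quadrics as products of alternating sections, compare \cite{AP}.

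\begin{lemma}\label{lem:polarization}
Let $W$ be a vector space of functions, and let $s_{1},\dots,s_{4}\in W$. Then $[s_{1},s_{2}][s_{3},s_{4}]$ is a linear combination of squares $[s,t]^{2}$ with $s,t\in W$.
\end{lemma}

\begin{proof}
Write $[ij]=[s_{i},s_{j}]$. Polarizing $[s,t]^{2}$ in $s$ and in $t$, we see that the span of the squares contains
\[
[12][34]+[14][32]\quad\text{and}\quad[12][43]+[13][42].
\]
Their difference is $3[12][34]$, because $[13][24]-[14][23]=[12][34]$.
\end{proof}

\subsection{Known results}

Let $X$ be a complex abelian variety and $L$ an ample line bundle on $X$. Besides the standard facts in \cite{BL}, we use the following two theorems.

\begin{theorem}\label{thm:quadrics}
\begin{enumerate}
\item {\upshape(Kempf \cite{Kempf89})} If $n\ge4$, the ideal of $X$ embedded by $|L^{n}|$ is generated by quadrics.
\item {\upshape(Pareschi--Popa \cite{PP2})} The same holds for $n=3$ if $|L|$ has no fixed component.
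\item {\upshape(Kempf \cite{Kempf92}; see also Tirabassi \cite{Tirabassi})} If $L$ is symmetric and $m\ge3$, the ideal of the Kummer variety $X/\{\pm1\}$ embedded by the even sections of $L^{2m}$ is generated by quadrics.
\end{enumerate}
\end{theorem}

\begin{theorem}[Pareschi--Popa {\cite[Th.~2.5]{PP1}}]\label{thm:PP}
Let $\F$ be a coherent sheaf on $X$ such that, for each $i\ge1$, the set of $P\in\Pic^{0}(X)$ with $H^{i}(\F\otimes P)\ne0$ is empty or has codimension greater than $i$. Let $H$ be an ample line bundle, and let $U\subset\Pic^{0}(X)$ be a nonempty Zariski open set. Then
\[
H^{0}(\F\otimes H)=\sum_{P\in U}H^{0}(\F\otimes P)\,H^{0}(H\otimes P^{-1}).
\]
\end{theorem}

\section{Theta functions}

\subsection{Basic properties}

Write $X=\C^{g}/\Pi$ with $\Pi=\tau\Z^{g}+D\Z^{g}$, where $\tau$ is in the Siegel upper half space and $D=\operatorname{diag}(d_{1},\dots,d_{g})$ is the type of $L$. Put $\e(x)=e^{2\pi ix}$, and for $\lambda=\tau k+Dk'\in\Pi$ put
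\[
e_{\lambda}(z)=\e\bigl(-\tfrac12\,\tp k\tau k-\tp kz\bigr).
\]
A translation of $X$ does not change our problem. So we may assume that $L$ is the symmetric line bundle defined by the factor of automorphy $e_{\lambda}$.

\begin{definition}
For $n\ge1$ and $w\in\C^{g}$, let $V_{n}(w)$ be the space of entire functions $f$ such that
\[
f(z+\lambda)=e_{\lambda}(z)^{n}\,\e(-\tp kw)\,f(z)\quad\text{for all }\lambda=\tau k+Dk'\in\Pi.
\]
Put $V_{n}=V_{n}(0)$. Let $V_{n}^{+}$ and $V_{n}^{-}$ be the subspaces of even and odd functions in $V_{n}$, and define
\[
J_{n}=\{f\in V_{n}^{+}\mid f\text{ vanishes on }\tfrac12\Pi\}.
\]
Let $\Q_{n}\subset\Sym^{2}V_{n}$ be the space of quadratic relations, and let $\Q_{n}^{(r)}$ be the span of its elements of rank at most $r$.
\end{definition}

Thus $V_{n}(w)=H^{0}(L^{n}\otimes P_{w})$, where $P_{w}=t_{w}^{*}L\otimes L^{-1}$, and $w\mapsto P_{w}$ induces an isogeny $X\to\Pic^{0}(X)$. The map $f(z)\mapsto f(z+a)$ is an isomorphism from $V_{n}$ onto $V_{n}(na)$, and $V_{n}(w)V_{n'}(w')\subset V_{n+n'}(w+w')$.

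\begin{remark}\label{rmk:power}
Replacing $(\tau,D,z)$ by $(m\tau,mD,mz)$ amounts to replacing $L$ by $L^{m}$. Hence whatever we prove about $L$ and $V_{n}$, $J_{n}$, $\Q_{n}$ also applies to $L^{m}$ and $V_{mn}$, $J_{mn}$, $\Q_{mn}$.
\end{remark}

\begin{lemma}\label{lem:odd}
Every element of $V_{2n}^{-}$ vanishes on $\frac12\Pi$.
\end{lemma}

\begin{proof}
We have $e_{\lambda}(-\lambda/2)=\e(\frac12\,\tp kDk')=\pm1$. Therefore $f(\lambda/2)=f(-\lambda/2)$ for all $f\in V_{2n}$.
\end{proof}

Put $\Lambda=D^{-1}\Z^{g}$. The functions
\[
\theta^{(n)}_{a}(z)=\sum_{l\in a+n\Z^{g}}\e\bigl(\tfrac1{2n}\,\tp l\tau l+\tp lz\bigr),\qquad a\in\Lambda/n\Z^{g},
\]
form a basis of $V_{n}$, and $\theta^{(n)}_{a}(-z)=\theta^{(n)}_{-a}(z)$. The Heisenberg group acts on $V_{n}$ through the operators
\begin{alignat*}{2}
S_{b}f(z)&=\e\bigl(\tfrac1{2n}\,\tp b\tau b+\tp bz\bigr)f\bigl(z+\tfrac1n\tau b\bigr),\qquad&&b\in\Lambda,\\
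T_{c}f(z)&=f(z+c),&&c\in\tfrac1n\Z^{g}.
\end{alignat*}
They satisfy $S_{b}\theta^{(n)}_{a}=\theta^{(n)}_{a+b}$ and $T_{c}\theta^{(n)}_{a}=\e(\tp ac)\theta^{(n)}_{a}$.

We call a subspace of $V_{n}\otimes V_{n}$ \emph{stable} if it is preserved by all $S_{b}\otimes S_{b}$ and $T_{c}\otimes T_{c}$. These operators preserve symmetry, rank, and vanishing on the diagonal. Hence $\Q_{n}$ and $\Q_{n}^{(r)}$ are stable.

\subsection{Slices}\label{subsec:slices}

\begin{definition}
For a function $F(x,y)$ and a point $u\in\C^{g}$, the \emph{slice} of $F$ at $u$ is the function
\[
F_{u}(v)=F(u+v,u-v).
\]
For a subspace $R\subset V_{n}\otimes V_{n}$, we denote by $\Sl(R)$ the span of all $F_{u}$ with $F\in R$ and $u\in\C^{g}$.
\end{definition}

The next proposition rests on the addition formula, as in Mumford \cite{Mumford66}. For $g=1$, the decomposition by the sum of the indices that appears in its proof is the one used in \cite{Velu} and \cite[\S6]{KK}.

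\begin{proposition}\label{prop:slices}
\begin{enumerate}
\item We have $\Sl(\Sym^{2}V_{n})=V_{2n}^{+}$ and $\Sl(\bigwedge^{2}V_{n})=V_{2n}^{-}$.
\item We have $\Sl(\Q_{n})\subset J_{2n}$.
\item A stable subspace $R\subset V_{n}\otimes V_{n}$ is determined by $\Sl(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiply the series for $\theta^{(n)}_{a}(u+v)$ and $\theta^{(n)}_{b}(u-v)$, and replace the summation variables $l,l'$ by $l+l'$ and $l-l'$. This gives
\begin{equation}\label{eq:addition}
\theta^{(n)}_{a}(u+v)\,\theta^{(n)}_{b}(u-v)=\sum_{p}\theta^{(2n)}_{p}(u)\,\theta^{(2n)}_{2a-p}(v),
\end{equation}
where $p$ runs through the elements of $\Lambda/2n\Z^{g}$ whose image $\bar p$ in $\Lambda/n\Z^{g}$ is $a+b$. So there are linear maps $\sigma_{p}:V_{n}\otimes V_{n}\to V_{2n}$ such that
\[
F_{u}=\sum_{p\in\Lambda/2n\Z^{g}}\theta^{(2n)}_{p}(u)\,\sigma_{p}(F).
\]
As the $\theta^{(2n)}_{p}$ are linearly independent, we have $\Sl(R)=\sum_{p}\sigma_{p}(R)$ for any subspace $R$.

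For $j\in\Lambda/n\Z^{g}$, let $U_{j}$ be the span of the $\theta^{(n)}_{a}\otimes\theta^{(n)}_{b}$ with $a+b=j$. Let $E_{p}$ be the span of the $\theta^{(2n)}_{q}$ with $q\equiv p\bmod2\Lambda$, so that $V_{2n}=\bigoplus_{p\in\Lambda/2\Lambda}E_{p}$. The map $a\mapsto2a$ from $\Lambda/n\Z^{g}$ to $\Lambda/2n\Z^{g}$ is injective. Hence \eqref{eq:addition} shows that $\sigma_{p}$ maps $U_{\bar p}$ isomorphically onto $E_{p}$ and kills the other $U_{j}$.

(1) It follows that $\Sl(V_{n}\otimes V_{n})=V_{2n}$. The slices of a symmetric function are even and those of an alternating function are odd, whence the assertion.

(2) If $v\in\frac12\Pi$, then $u+v$ and $u-v$ give the same point of $X$. So $F_{u}(v)=0$ for $F\in\Q_{n}$.

(3) The $U_{j}$ are the simultaneous eigenspaces of the operators $T_{c}\otimes T_{c}$. Thus $R=\bigoplus_{j}(R\cap U_{j})$, and $\sigma_{p}(R)=\sigma_{p}(R\cap U_{\bar p})$. By \eqref{eq:addition} we have $\sigma_{p+2b}\circ(S_{b}\otimes S_{b})=\sigma_{p}$, so $\sigma_{p}(R)$ depends only on $p\bmod2\Lambda$. Therefore
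\[
\Sl(R)\cap E_{p}=\sigma_{p}(R\cap U_{\bar p}).
\]
Since $\sigma_{p}$ is injective on $U_{\bar p}$, this determines $R\cap U_{\bar p}$ for every $p$.
\end{proof}

\begin{corollary}\label{cor:criterion}
If $\Sl(\Q_{n}^{(r)})\supset J_{2n}$, then $\Q_{n}^{(r)}=\Q_{n}$ and $\Sl(\Q_{n})=J_{2n}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:slices}\,(2), both $\Sl(\Q_{n}^{(r)})$ and $\Sl(\Q_{n})$ equal $J_{2n}$. Now apply Proposition~\ref{prop:slices}\,(3).
\end{proof}

\subsection{The square roots of $L^{2}$}

For $\chi\in\Hom(\Pi,\{\pm1\})$, let $W_{\chi}$ be the space of entire functions satisfying
\[
f(z+\lambda)=\chi(\lambda)e_{\lambda}(z)f(z)\quad\text{for all }\lambda\in\Pi.
\]
It is the space of sections of a translate of $L$, and so has dimension $\det D$. It is preserved by $z\mapsto-z$, and we write $W_{\chi}=W_{\chi}^{+}\oplus W_{\chi}^{-}$. The sum of the $4^{g}$ spaces $W_{\chi}$ is direct, and $W_{\chi}W_{\chi}\subset V_{2}$.

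Let $Z\subset X$ be the union of the base loci of the $W_{\chi}$. It is a finite union of translates of the base locus of $|L|$. We use the same letter for its inverse image in $\C^{g}$.

\begin{lemma}\label{lem:decomp}
\begin{enumerate}
\item Every $f\in V_{4}(2w)$ can be written uniquely as
\[
f(z)=\sum_{\chi}f_{\chi}(2z+w),\qquad f_{\chi}\in W_{\chi},
\]
and every such sum is in $V_{4}(2w)$. It vanishes on $\frac12\Pi$ if and only if $f_{\chi}(w)=0$ for all $\chi$. If $w\notin Z$, the restriction map from $V_{4}(2w)$ to the $4^{g}$ points of $X[2]$ is surjective.
\item Every $F\in V_{2}\otimes V_{2}$ can be written uniquely as
\[
F(x,y)=\sum_{\chi}F_{\chi}(x+y,x-y),\qquad F_{\chi}\in W_{\chi}\otimes W_{\chi},
\]
and every such sum is in $V_{2}\otimes V_{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sums lie in the stated spaces because of the identities
\begin{gather*}
e_{2\lambda}(2z+w)=e_{\lambda}(z)^{4}\,\e(-2\,\tp kw),\\
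e_{\lambda}(x+y)\,e_{\lambda}(x-y)=e_{\lambda}(x)^{2},\qquad
e_{\lambda}(x+y)\,e_{-\lambda}(x-y)=e_{\lambda}(y)^{2}.
\end{gather*}
The expressions are unique because the sum of the $W_{\chi}$ is direct. They exist because $V_{4}(2w)$ has dimension $4^{g}\det D$ and $V_{2}\otimes V_{2}$ has dimension $4^{g}(\det D)^{2}$. The remaining assertions of (1) follow from the formula
\[
f(\lambda/2)=e_{\lambda}(w)\sum_{\chi}\chi(\lambda)f_{\chi}(w)
\]
and the invertibility of the character table of $\Pi/2\Pi$.
\end{proof}

The first part of the next lemma is Ohbuchi's criterion \cite{Ohbuchi}.

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item $L$ satisfies {\upshape(N)} if and only if $0\notin Z$.
\item If $|L|$ has no base point, then $L$ satisfies {\upshape(N)}. In particular, $L^{m}$ satisfies {\upshape(N)} for all $m\ge2$.
\item If $L$ satisfies {\upshape(N)}, then $|L|$ has no fixed component.
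\end{enumerate}
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:decomp}, we have $F(z,z)=\sum_{\chi}F_{\chi}(2z,0)$, and (1) follows. This implies (2), since $|L^{m}|$ has no base point for $m\ge2$.

If $|L|$ has a fixed component, then $(X,L)$ has a principally polarized direct factor $(X_{1},L_{1})$ of dimension $g_{1}\ge1$ by \cite[Th.~4.3.1]{BL}. As $\dim\Sym^{2}H^{0}(L_{1}^{2})<4^{g_{1}}=h^{0}(L_{1}^{4})$, the condition (N) fails for $L_{1}$. By the K\"unneth formula it fails for $L$ too, which proves (3).
\end{proof}

\subsection{Products of even and odd theta functions}\label{subsec:products}

Let $\I$ be the ideal sheaf of the finite set $X[2]$. Following the method of Mumford \cite{Mumford70} and Kempf \cite{Kempf89}, we first multiply after a general twist, and then sum over the twists.

\begin{proposition}\label{prop:products}
Let $H$ be an ample line bundle on $X$.
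\begin{enumerate}
\item We have $V_{2}^{+}\,H^{0}(L^{2}\otimes H)=H^{0}(L^{4}\otimes H)$.
\item If $|L|$ has no fixed component, then $V_{2}^{-}\,H^{0}(L^{2}\otimes H)=H^{0}(\I\otimes L^{4}\otimes H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\F^{+}=L^{4}$ and $\F^{-}=\I\otimes L^{4}$. In both assertions the left hand side is contained in the right hand side; for (2) this is Lemma~\ref{lem:odd}. Let $U$ be the complement in $\Pic^{0}(X)$ of the proper closed subset $\{P_{2w}\mid w\in Z\}$. We claim that
\begin{equation}\label{eq:twist}
V_{2}^{\pm}\,H^{0}(L^{2}\otimes P)=H^{0}(\F^{\pm}\otimes P)\quad\text{for all }P\in U.
\end{equation}
Write $P=P_{2w}$, where necessarily $w\notin Z$. For $f,h\in W_{\chi}$, Lemma~\ref{lem:decomp}\,(2) shows that
\[
f(x+w+y)\,h(x+w-y)\pm h(x+w+y)\,f(x+w-y)
\]
belongs to $V_{2}(2w)\otimes V_{2}^{\pm}$. Setting $x=y=z$, we find that $V_{2}^{\pm}V_{2}(2w)$ contains
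\[
h(w)\,f(2z+w)\pm f(w)\,h(2z+w).
\]
As $w\notin Z$, we may choose $h$ with $h(w)=1$. With either sign we then obtain $f(2z+w)$ for every $f\in W_{\chi}$ vanishing at $w$. With the plus sign we also obtain $h(2z+w)$. By Lemma~\ref{lem:decomp}\,(1), this proves \eqref{eq:twist}.

The sheaf $\F^{+}$ is an ample line bundle, so it satisfies the hypothesis of Theorem~\ref{thm:PP}. For $\F^{-}$ we have $H^{i}(\F^{-}\otimes P)=0$ for all $i\ge2$ and all $P$. The group $H^{1}(\F^{-}\otimes P)$ is the cokernel of the restriction of $H^{0}(L^{4}\otimes P)$ to $X[2]$, and it vanishes for $P\in U$ by Lemma~\ref{lem:decomp}\,(1). If $|L|$ has no fixed component, the complement of $U$ is empty or has codimension at least $2$. So in that case $\F^{-}$ satisfies the hypothesis too. By Theorem~\ref{thm:PP} and \eqref{eq:twist},
\[
H^{0}(\F^{\pm}\otimes H)=\sum_{P\in U}V_{2}^{\pm}\,H^{0}(L^{2}\otimes P)\,H^{0}(H\otimes P^{-1})\subset V_{2}^{\pm}\,H^{0}(L^{2}\otimes H).\qedhere
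\]
\end{proof}

\begin{corollary}\label{cor:products}
Let $m\ge1$.
\begin{enumerate}
\item If $L^{m}$ satisfies {\upshape(N)}, then $V_{2m}^{-}V_{2}^{+}=V_{2m+2}^{-}$.
\item If $|L^{m}|$ has no fixed component, then $V_{2m}^{-}V_{2m+2}^{-}=J_{4m+2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $m=1$, take the odd part of $V_{2}V_{2}=V_{4}$. If $m\ge2$, Proposition~\ref{prop:products}\,(1) with $H=L^{2m-2}$ gives $V_{2}^{+}V_{2m}=V_{2m+2}$, and we again take the odd part.

(2) Apply Proposition~\ref{prop:products}\,(2) to $L^{m}$ with $H=L^{2}$, and take the even part.
\end{proof}

\section{Quadrics of rank three}

\subsection{Even case}\label{subsec:even}

Consider the orthogonal matrix
\[
A=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}
\]
acting on $(\C^{g})^{4}$. The following lemma is a qualitative form of the quartic identity of Jacobi and Riemann; see \cite[Ch.~II, \S6]{Tata}. That identity is also the source of the quadratic equations in \cite{Mumford66} and in \cite[\S6]{KK}.

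\begin{lemma}\label{lem:Riemann}
If $\Psi\in W_{\chi}^{\otimes4}$, then the function $\Phi=\Psi\circ A$ belongs to $\bigoplus_{\psi}W_{\psi}^{\otimes4}$, where $\psi$ runs through $\Hom(\Pi,\{\pm1\})$.
\end{lemma}

\begin{proof}
Let $\Pi'\subset\Pi^{4}$ be the subgroup defined by $\lambda_{1}+\dots+\lambda_{4}\in2\Pi$. If $\lambda\in\Pi'$, then $\mu=A\lambda$ lies in $\Pi^{4}$ and $\mu_{1}+\dots+\mu_{4}=2\lambda_{1}$. Hence $\prod_{i}\chi(\mu_{i})=1$. Put $y=Ax$. Since $A$ is orthogonal, we have $\prod_{i}e_{\mu_{i}}(y_{i})=\prod_{i}e_{\lambda_{i}}(x_{i})$. Thus $\Phi$ is fixed by $\Pi'$ under the action of $\Pi^{4}$ given by
\[
\Phi(x)\longmapsto\Phi(x+\lambda)\prod_{i}e_{\lambda_{i}}(x_{i})^{-1}.
\]
So $\Phi$ is a sum of eigenfunctions of the finite group $\Pi^{4}/\Pi'\simeq\Pi/2\Pi$. The characters of this group are $\lambda\mapsto\psi(\lambda_{1}+\dots+\lambda_{4})$, and the corresponding eigenspaces are the $W_{\psi}^{\otimes4}$.
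\end{proof}

For a function $\Phi$ of four variables, define
\[
\Delta\Phi(x,y)=\Phi(x,x,y,y)+\Phi(y,y,x,x)-\Phi(x,y,x,y)-\Phi(y,x,y,x).
\]
We compute it in two ways. On the one hand,
\begin{equation}\label{eq:Delta1}
\Delta(s_{1}\otimes s_{2}\otimes s_{3}\otimes s_{4})=[s_{1},s_{4}][s_{2},s_{3}].
\end{equation}
On the other hand, $A$ sends $(x,x,y,y)$ to $(x+y,x-y,0,0)$, and it sends $(x,y,x,y)$ to $(x+y,0,x-y,0)$. So if $\Psi$ is even in its second and in its third variable, then
\begin{equation}\label{eq:Delta2}
\Delta(\Psi\circ A)(x,y)=2\Psi(x+y,x-y,0,0)-2\Psi(x+y,0,x-y,0).
\end{equation}

\begin{theorem}\label{thm:even}
Suppose $L$ satisfies {\upshape(N)}. Then $\Q_{2}$ is spanned by the quadrics $[s,t]^{2}$, where $s,t\in W_{\psi}$ and $\psi\in\Hom(\Pi,\{\pm1\})$. In particular, $\Q_{2}=\Q_{2}^{(3)}$. Moreover, $\Sl(\Q_{2})=J_{4}$.
\end{theorem}

\begin{proof}
Write $F\in V_{2}\otimes V_{2}$ as in Lemma~\ref{lem:decomp}\,(2). Then $F$ is symmetric if and only if each $F_{\chi}$ is even in its second variable. It vanishes on the diagonal if and only if each $F_{\chi}(\,\cdot\,,0)$ is zero. Hence $\Q_{2}$ is spanned by the functions
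\begin{equation}\label{eq:generator}
f_{0}(x+y)\,f(x-y),\qquad f_{0}\in W_{\chi},\quad f\in W_{\chi}^{+},\quad f(0)=0.
\end{equation}
Their slices are $f_{0}(2u)f(2v)$, and these span $J_{4}$ by Lemma~\ref{lem:decomp}\,(1).

Fix one of the functions \eqref{eq:generator}. By Lemma~\ref{lem:N}\,(1) there is $h\in W_{\chi}$ with $h(0)=1$, and we may replace $h$ by its even part. Put
\[
\Psi=f_{0}\otimes f\otimes h\otimes h.
\]
By \eqref{eq:Delta2} we have $\Delta(\Psi\circ A)=2f_{0}(x+y)f(x-y)$. By Lemma~\ref{lem:Riemann} and \eqref{eq:Delta1}, the same function is a sum of products $[s_{1},s_{4}][s_{2},s_{3}]$, in each of which the four $s_{i}$ belong to a single $W_{\psi}$. Lemma~\ref{lem:polarization} completes the proof.
\end{proof}

\subsection{Odd case}

\begin{theorem}\label{thm:odd}
Let $n=2m+1$ with $m\ge1$, and suppose that $L^{m}$ satisfies {\upshape(N)}. Then $\Q_{n}=\Q_{n}^{(3)}$.
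\end{theorem}

\begin{proof}
Let $Q\in\Q_{2m}$ be of rank $3$, and let $b\in V_{1}$ and $a\in\C^{g}$. The map
\[
f(z)\longmapsto f(z+a)\,b(z-2ma)
\]
is a linear map from $V_{2m}$ to $V_{n}$. The image of $Q$ under its tensor square is
\[
F(x,y)=Q(x+a,y+a)\,b(x-2ma)\,b(y-2ma),
\]
which is therefore an element of $\Q_{n}$ of rank at most $3$. Its slices are
\[
F_{u}=Q_{u+a}\cdot(b\otimes b)_{u-2ma}.
\]
As $u$ and $a$ vary, the pair $(u+a,u-2ma)$ takes every value in $\C^{g}\times\C^{g}$. By Theorem~\ref{thm:even} applied to $L^{m}$, the slices of the quadrics $Q$ span $J_{4m}$. By Proposition~\ref{prop:slices}\,(1), the slices of the tensors $b\otimes b$ span $V_{2}^{+}$. Thus $\Sl(\Q_{n}^{(3)})\supset J_{4m}V_{2}^{+}$.

Now Lemma~\ref{lem:odd} gives $J_{4m}\supset V_{2m}^{-}V_{2m}^{-}$, and $|L^{m}|$ has no fixed component by Lemma~\ref{lem:N}\,(3). Using both parts of Corollary~\ref{cor:products}, we obtain
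\[
\Sl(\Q_{n}^{(3)})\supset V_{2m}^{-}V_{2m}^{-}V_{2}^{+}=V_{2m}^{-}V_{2m+2}^{-}=J_{2n}.
\]
The theorem follows from Corollary~\ref{cor:criterion}.
\end{proof}

\begin{proposition}\label{prop:rank4}
If $|L|$ has no fixed component, then $\Q_{3}=\Q_{3}^{(4)}$ and $\Sl(\Q_{3})=J_{6}$.
\end{proposition}

\begin{proof}
For $s,t\in V_{1}$, $s',t'\in V_{2}$ and $a\in\C^{g}$, the function
\[
[s,t](x+2a,y+2a)\cdot[s',t'](x-a,y-a)
\]
is an element of $\Q_{3}$ of rank at most $4$, by \eqref{eq:rank4}. Its slice at $u$ is $[s,t]_{u+2a}\,[s',t']_{u-a}$. By Proposition~\ref{prop:slices}\,(1) these slices span $V_{2}^{-}V_{4}^{-}$, which equals $J_{6}$ by Corollary~\ref{cor:products}\,(2). We conclude by Corollary~\ref{cor:criterion}.
\end{proof}

\subsection{The ideal}

\begin{theorem}\label{thm:main}
Let $L$ be an ample line bundle on a complex abelian variety $X$, and embed $X$ by $|L^{n}|$.
\begin{enumerate}
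\item If $n\ge4$, the ideal of $X$ is generated by quadrics of rank three.
\item If $n=3$ and $L$ satisfies {\upshape(N)}, the same is true.
\item If $n=3$ and $|L|$ has no fixed component, the ideal of $X$ is generated by quadrics of rank at most four.
\end{enumerate}
\end{theorem}

\begin{proof}
In all three cases the ideal is generated by $\Q_{n}$, by Theorem~\ref{thm:quadrics} and Lemma~\ref{lem:N}\,(3). In case (1), write $n=2m$ or $n=2m+1$ with $m\ge2$. Then $L^{m}$ satisfies (N) by Lemma~\ref{lem:N}\,(2). If $n$ is even we apply Theorem~\ref{thm:even} to $L^{m}$, and if $n$ is odd we apply Theorem~\ref{thm:odd}. Case (2) is Theorem~\ref{thm:odd} with $m=1$, and case (3) is Proposition~\ref{prop:rank4}.
\end{proof}

\section{Kummer varieties}

Two symmetric line bundles defining the same polarization have the same square. So our normalization of $L$ is no restriction in this section either.

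\begin{theorem}\label{thm:kummer}
Let $L$ be a symmetric ample line bundle on $X$, and embed the Kummer variety $K=X/\{\pm1\}$ by the even sections of $L^{2m}$, where $m\ge2$. Then the space of quadrics containing $K$ is spanned by quadrics of rank three. If $m\ge3$, these generate the ideal of $K$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Theorem~\ref{thm:quadrics}\,(3). For the first, we replace $L$ by $L^{m}$. Then $L$ satisfies (N), and we must show that $\Q_{2}\cap\Sym^{2}V_{2}^{+}$ is spanned by its elements of rank three.

An element $F=\sum_{\chi}F_{\chi}(x+y,x-y)$ of $\Q_{2}$ lies in $\Sym^{2}V_{2}^{+}$ if and only if it is even in $y$, that is, if and only if each $F_{\chi}$ is symmetric. In view of \eqref{eq:generator}, the space in question is spanned by the functions
\[
f(x+y)\,f(x-y),\qquad f\in W_{\chi}^{+},\quad f(0)=0.
\]
Choose $h\in W_{\chi}^{+}$ with $h(0)=1$, and put
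\[
\Psi=f\otimes f\otimes h\otimes h+h\otimes h\otimes f\otimes f,\qquad\Phi=\Psi\circ A.
\]
By \eqref{eq:Delta2} we have $\Delta\Phi=2f(x+y)f(x-y)$.

Conjugation by $A$ turns the sign changes $(+,+,-,-)$ and $(+,-,+,-)$ into the permutations $(12)(34)$ and $(13)(24)$. These permutations fix $\Psi$, and so does the change of all four signs. Hence $\Phi$ is invariant under every change of an even number of signs. Such changes preserve each $W_{\psi}^{\otimes4}$, so Lemma~\ref{lem:Riemann} gives
\[
\Phi\in\bigoplus_{\psi}\bigl((W_{\psi}^{+})^{\otimes4}\oplus(W_{\psi}^{-})^{\otimes4}\bigr).
\]
By \eqref{eq:Delta1} and Lemma~\ref{lem:polarization}, $\Delta\Phi$ is a linear combination of squares $[s,t]^{2}$, where $s$ and $t$ lie in one $W_{\psi}$ and have the same parity. For such a pair, $s^{2}$, $st$ and $t^{2}$ belong to $V_{2}^{+}$.
\end{proof}

\section{Level 3}\label{sec:level3}

We now show that Theorem~\ref{thm:main}\,(1) does not extend to $n=3$, and that four cannot be replaced by three in Theorem~\ref{thm:main}\,(3).

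\begin{proposition}\label{prop:level3}
Suppose that $\NS(X)$ is generated by the class of $L$.
\begin{enumerate}
\item If $L$ is principal, then $\Q_{3}^{(4)}=0$.
\item If $L$ is of type $(1,\dots,1,2)$ and $2\le g\le5$, then $L^{3}$ has $QR(4)$ but not $QR(3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A quadric of rank $3$ or $4$ containing $X$ is given by a relation $f_{1}f_{4}=f_{2}f_{3}$ among nonzero sections of $L^{3}$, where $f_{1}$ is proportional neither to $f_{2}$ nor to $f_{3}$. Write $\dv f_{1}=E+E_{1}$ and $\dv f_{2}=E+E_{2}$, where $E$, $E_{1}$, $E_{2}$ are effective and $E_{1}$, $E_{2}$ have no common component. Then $\dv f_{3}=E'+E_{1}$ with $E'$ effective. We have $E_{1}\sim E_{2}$ and $E\sim E'$, while $E_{1}\ne E_{2}$ and $E\ne E'$.

(1) Both $E$ and $E_{1}$ move, so the class of each is at least twice that of $L$. This is impossible, since $E+E_{1}\in|L^{3}|$.

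(2) The variety $X$ is simple and $L$ is not principal, so $|L|$ has no fixed component. Hence $L^{3}$ has $QR(4)$, and $\Sl(\Q_{3})=J_{6}$ by Proposition~\ref{prop:rank4}.

For a quadric of rank $3$ we may take $f_{2}=f_{3}$, and then $E-E_{1}$ is effective. This forces both $E_{1}$ and $E-E_{1}$ to have the class of $L$. So the quadric is a multiple of
\[
b(x)b(y)\,[s,t](x,y)^{2},\qquad s,t\in V_{1}(w),\quad b\in V_{1}(-2w),
\]
for some $w$. By Proposition~\ref{prop:slices}\,(1), it follows that $\Sl(\Q_{3}^{(3)})\subset V_{2}^{-}V_{2}^{-}V_{2}^{+}$.

For even $n$, the group $\Lambda/n\Z^{g}$ has order $2n^{g}$, and exactly $2^{g}$ of its elements satisfy $a=-a$. Hence $\dim V_{n}^{\pm}=n^{g}\pm2^{g-1}$, and
\[
\dim V_{2}^{-}V_{2}^{-}V_{2}^{+}\le3\cdot2^{g-1}\binom{2^{g-1}+1}{2},\qquad
\dim J_{6}\ge6^{g}+2^{g-1}-4^{g}.
\]
For $g=2,3,4,5$ the first bound is $18$, $120$, $864$, $6528$, and the second is $22$, $156$, $1048$, $6768$. Therefore $\Q_{3}^{(3)}\ne\Q_{3}$.
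\end{proof}

For $g\ge6$ this count is inconclusive, and we do not know whether $L^{3}$ has $QR(3)$ in type $(1,\dots,1,2)$.

\section{Level 4}\label{sec:level4}

Let $\Theta$ be a symmetric theta divisor of a principal polarization, and take $L=\mathcal{O}_{X}(2\Theta)$. Theorems~\ref{thm:even} and~\ref{thm:main} say that the ideal of $X\subset\P^{4^{g}-1}$ is generated by the quadrics $[s,t]^{2}$, where $s$ and $t$ are sections of one of the $4^{g}$ square roots of $\mathcal{O}_{X}(4\Theta)$. In low dimension we recover classical facts.

\begin{example}
Let $g=1$. Each $W_{\psi}$ has dimension $2$ and gives one quadric of rank three. These are the four cones in the pencil of quadrics through the elliptic quartic in $\P^{3}$. In particular, a single $\psi$ does not suffice.
\end{example}

\begin{example}
Let $g=2$, and suppose that $\Theta$ is irreducible. The Kummer surface $K\subset\P^{9}$ is the second Veronese image of the Kummer quartic, and it lies on $21$ independent quadrics. The squares $[s,t]^{2}$ with $\psi=1$ span the $20$ quadrics through the Veronese threefold. By Theorem~\ref{thm:kummer}, the remaining quadric can also be chosen of rank three. In other words, the equation of the Kummer quartic can be written as $q_{1}q_{3}-q_{2}^{2}=0$ with quadratic forms $q_{1},q_{2},q_{3}$.
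\end{example}

\end{document}
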